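\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{Compactness and nuclearity in algebras of generalized functions: a short proof with a single weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aragona, Colombeau and Juriaans found subalgebras of the special Colombeau algebra which are strong duals of Fr\'echet--Schwartz spaces, and of nuclear Fr\'echet spaces. We give a short proof of their compactness theorem and of the existence of these algebras. Their growth conditions are replaced by the powers of one weight. Compactness then follows from one application of Montel's theorem, and nuclearity from Bessel's inequality. No inductive construction of weights or of bounded sets is needed. The proof also shows that their whole algebra $\mathcal G_a(\Omega)$ is a directed union of nuclear algebras and is Hausdorff, which answers a question they raised.
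\end{abstract}

\textbf{1. Introduction.} The usual topology on the special algebra $\mathcal G(\Omega)$ of nonlinear generalized functions is the sharp topology of Biagioni and Scarpalezos (see \cite{Bia,AFJ}), which is not a vector space topology over $\mathbb C$. Aragona, Colombeau and Juriaans \cite{ACJ} obtained locally convex topologies by keeping only representatives that are holomorphic in the variable and in the parameter. These form a subalgebra $\mathcal G_a(\Omega)$, which is a union of Banach spaces $H_{n,\phi}$. Their central theorem states that each $H_{n,\phi}$ is compactly included in some $H_{n+1,\psi}$. From it they obtain differential subalgebras which are DFS spaces (strong duals of Fr\'echet--Schwartz spaces). They go on to place the distributions with compact support in one which is a DFN space (the strong dual of a nuclear Fr\'echet space).

Three inductive constructions are used in \cite{ACJ}. The first builds $\psi$ by a diagonal process over an exhaustion of $\Omega$ and a sequence of tolerances. The second selects a chain of spaces $H_{n,\phi}$ stable under products and derivatives. The third, which is only sketched, starts from the nuclearity of $\mathcal E'$ and repeatedly enlarges convex hulls of null sequences. We remove all three. Every $\phi$ is dominated by $1/\delta$ for a Lipschitz function $\delta$, and the powers of $\theta=\delta(x)|\zeta|$ define an explicit chain with all the required properties. The reason is that $\theta$ serves both as the weight and, up to a constant, as the radius of a ball on which Cauchy's estimates can be applied.

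The tools are classical. Algebras defined by the powers of a Lipschitz weight go back to Waelbroeck; see Ferrier \cite{Fer}, and H\"ormander \cite{Hor} for the corresponding estimates of derivatives and $L^2$ norms. The use of Montel's theorem when a quotient of weights vanishes at infinity is standard for weighted inductive limits, cf.\ Bierstedt, Meise and Summers \cite{BMS}. The Hilbert--Schmidt argument is the kernel function method of Wloka \cite{Wlo}; see Kruse \cite{Kru} for later criteria. Our contribution is the reduction of the spaces of \cite{ACJ} to a situation where each of these arguments takes a few lines, and we give them in full.

Section 2 contains the definitions and the reduction. The compactness theorem is proved in section 3 and the topology is described in section 4. Distributions are embedded in section 5, and nuclearity is proved in section 6. No result of \cite{ACJ} is assumed.

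\bigskip
\textbf{2. The algebra $\mathcal G_a(\Omega)$ and its subalgebras $\mathcal A_\delta(\Omega)$.} We recall the setting of \cite{ACJ}. Let $\Omega\subset\mathbb R^k$ be open and connected. Fix nonempty open sets $\Omega\supset O_1\supset O_2\supset\cdots$ with $d(O_{n+1},\Omega\setminus O_n)>0$. Points of $\mathbb C^k\times\mathbb C$ are written $w=(z,\zeta)$, with $z=x+iy$ and $\xi=\mathrm{Re}\,\zeta$. Put $V_n=S_n\cup B_n$, where
\begin{align*}
S_n&=\{w:\ x\in\Omega,\ 0<|\zeta|<\tfrac1n,\ |\arg\zeta|<\tfrac1n,\ \max_\nu|y_\nu|<\tfrac1n|\zeta|\},\\
B_n&=\{w:\ x\in O_n,\ 0<|\zeta|<\tfrac1n,\ \max_\nu|y_\nu|<\tfrac1n\}.
\end{align*}
(In \cite{ACJ} the points with $x\in O_{n+1}$ are omitted from $S_n$. They lie in $B_n$, so the union is the same.) The sets $V_n$ are open and decreasing. They are connected, because $S_n$ is connected and, for fixed $x\in O_n$, the fibre of $B_n$ over $x$ is connected and meets $S_n$.

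For continuous $\phi:\Omega\to\,]0,\infty[$, let $H_{n,\phi}$ be the Banach space of holomorphic functions $f$ on $V_n$ with
$$\|f\|_{n,\phi}=\sup_{w\in V_n}\frac{|\zeta|^n|f(w)|}{\phi(x)}<\infty .$$
Restriction from $V_n$ to $V_{n+1}$ is injective by analytic continuation, and we treat it as an inclusion. The union of all the spaces $H_{n,\phi}$ is $\mathcal G_a(\Omega)$.

Call $\delta:\mathbb R^k\to[0,1]$ a \emph{gauge} if
$$|\delta(x)-\delta(x')|\le|x-x'|,\qquad \delta(x)\le e^{-|x|},\qquad \{\delta>0\}=\Omega .$$

\textbf{Lemma 1.} \textit{For every $\phi$ there is a gauge $\delta$ with $\delta\le1/\phi$ on $\Omega$.}

\textit{Proof.} Let $u(x)=\min(1/\phi(x),e^{-|x|})$ on $\Omega$ and $u=0$ elsewhere. Take the classical Lipschitz envelope
$$\delta(x)=\inf_{t\in\mathbb R^k}\big(u(t)+|x-t|\big).$$
It is $1$-Lipschitz and $0\le\delta\le u$. If $x\in\Omega$, there is $a>0$ such that $u\ge a$ on the ball of radius $a$ about $x$, and so $\delta(x)\ge a$. $\Box$

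Given a gauge $\delta$, put
$$\theta(w)=\delta(x)|\zeta|,\qquad E_n=H_{n,\delta^{-n}},\qquad \mathcal A_\delta(\Omega)=\bigcup_nE_n .$$
The norm of $E_n$ is $\|f\|_n=\sup_{V_n}\theta^n|f|$, and $0<\theta\le e^{-|x|}\le 1$ on $V_1$. Hence
\begin{equation}\label{prod}
\|f\|_{n+1}\le\|f\|_n,\qquad \|fg\|_{2n}\le\|f\|_n\|g\|_n ,
\end{equation}
\begin{equation}\label{dom}
\|f\|_n\le\|f\|_{n,\phi}\qquad\text{if }\delta\le1/\phi .
\end{equation}

\textbf{Lemma 2.} \textit{For each $n$ there is $c>0$ such that, for all $w\in V_{n+1}$, the closed Euclidean ball $D(w)$ of centre $w$ and radius $c\,\theta(w)$ lies in $V_n$, and $\theta\ge\theta(w)/2$ on $D(w)$.}

\textit{Proof.} Take $c<d(O_{n+1},\Omega\setminus O_n)$ with $4c<\frac1n-\frac1{n+1}$; in particular $c<\frac18$. If $w'\in D(w)$, then
$$|x'-x|\le c\,\delta(x)\le c,\qquad |y'-y|,\ |\zeta'-\zeta|\le c|\zeta|\le c .$$
Thus $\delta(x')\ge(1-c)\delta(x)$ and $(1-c)|\zeta|\le|\zeta'|<\frac1n$. This gives $x'\in\Omega$ and $\theta(w')\ge\theta(w)/2$. If $w\in B_{n+1}$, then $x'\in O_n$ and $|y'_\nu|<\frac1n$, so $w'\in B_n$. If $w\in S_{n+1}$, then $w'\in S_n$, because
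$$|\arg\zeta'|<\frac1{n+1}+\arcsin c,\qquad \frac{|y'_\nu|}{|\zeta'|}<\frac{\frac1{n+1}+c}{1-c},$$
and both bounds are at most $\frac1{n+1}+4c<\frac1n$. $\Box$

Cauchy's inequality on $D(w)$ now gives
\begin{equation}\label{der}
\|\partial f/\partial z_\nu\|_{n+1}\le 2^nc^{-1}\|f\|_n .
\end{equation}
By (\ref{prod}) and (\ref{der}), $\mathcal A_\delta(\Omega)$ is a differential algebra. By Lemma 1 and (\ref{dom}), $\mathcal G_a(\Omega)$ is the union of these algebras. The union is directed, since the minimum of two gauges is a gauge.

Recall that a family $(u_\xi)$ of smooth functions on $\Omega$, given for small $\xi>0$, is \emph{moderate} if on each compact set each $x$-derivative is $O(\xi^{-N})$ for some $N$ as $\xi\to0$. It is \emph{negligible} if these derivatives are $O(\xi^q)$ for all $q$. The algebra $\mathcal G(\Omega)$ is the quotient of the moderate families by the negligible ones. For $f\in\mathcal G_a(\Omega)$ the family $f(\cdot,\xi)$ is moderate by (\ref{der}). Taking its class defines a homomorphism of differential algebras $\iota:\mathcal G_a(\Omega)\to\mathcal G(\Omega)$. For completeness we include the argument of \cite{ACJ} for the next statement.

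\textbf{Theorem 1.} \textit{The homomorphism $\iota$ is injective.}

\textit{Proof.} Let $f\in H_{n,\phi}$ with $\iota(f)=0$. For $x\in O_n$ the function $\zeta^nf(x,\zeta)$ is bounded and holomorphic on $0<|\zeta|<\frac1n$, so it extends holomorphically to $0$. It is $O(\xi^q)$ on the positive axis for all $q$, hence identically zero. Thus $f=0$ on $B_n\cap\{y=0\}$, and all complex derivatives of $f$ vanish there too. Since $V_n$ is connected, $f=0$. $\Box$

\bigskip
\textbf{3. Compactness.} The following is Theorem 2 of \cite{ACJ}, with an explicit $\psi$.

\textbf{Theorem 2.} \textit{For every gauge $\delta$ and every $n$, the inclusion $E_n\to E_{n+1}$ is compact. Consequently, for all $n$ and $\phi$, the inclusion $H_{n,\phi}\to H_{n+1,\psi}$ is compact for $\psi=\delta^{-n-1}$, where $\delta$ is given by Lemma 1.}

\textit{Proof.} Let $\|f_p\|_n\le1$. By Montel's theorem we may assume that $f_p\to f$ uniformly on the compact subsets of $V_n$, and then $\|f\|_n\le1$. For $\epsilon>0$ put
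$$K=\{w\in V_{n+1}:\ \theta(w)\ge\epsilon\}.$$
This set is bounded, since $\theta\le e^{-|x|}$. By Lemma 2 its distance to the complement of $V_n$ is at least $c\epsilon$. So it is relatively compact in $V_n$, and $f_p\to f$ uniformly on $K$. On $V_{n+1}\setminus K$ we have $\theta^{n+1}|f_p-f|\le2\theta<2\epsilon$. Therefore $\limsup_p\|f_p-f\|_{n+1}\le2\epsilon$ for every $\epsilon$, which proves the first assertion. The second follows from (\ref{dom}), because $E_{n+1}=H_{n+1,\psi}$. $\Box$

\bigskip
\textbf{4. The locally convex topology.} As in \cite{ACJ}, we use the following theorem of Sebasti\~ao e Silva and Raikov (see \cite{Kom}).

\textit{Let $X_1\subset X_2\subset\cdots$ be Banach spaces with compact inclusions. Their locally convex inductive limit $X$ is Hausdorff, complete and reflexive. Each bounded subset of $X$ is contained and bounded in some $X_n$. The strong dual of $X$ is the projective limit of the duals $X_n'$, and is a Fr\'echet--Schwartz space.}

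We give $\mathcal A_\delta(\Omega)$ the locally convex inductive limit topology of the spaces $E_n$.

\textbf{Theorem 3.} \textit{The subalgebra $\mathcal A_\delta(\Omega)$ of $\mathcal G(\Omega)$ is a Hausdorff DFS space, in which bounded sets are relatively compact. The partial derivatives are continuous and the multiplication is jointly continuous.}

\textit{Proof.} The first sentence follows from Theorem 2 and the result just quoted. The derivatives are continuous by (\ref{der}). Let $U_n$ be the unit ball of $E_n$, and let $Q$ be an absolutely convex neighbourhood of $0$. The sets $U_m\cdot U_n$ are bounded by (\ref{prod}), so there are $\epsilon_n\in\,]0,1]$ with $\epsilon_nU_m\cdot U_n\subset Q$ for all $m\le n$. The absolutely convex hull $W$ of $\bigcup_n\epsilon_nU_n$ is a neighbourhood of $0$, and $W\cdot W\subset Q$ by bilinearity. $\Box$

In section 4 of \cite{ACJ}, the notation $\mathcal A(\Omega)$ stands for the limit of any chain of spaces $H_{n_p,\phi_p}$ with compact inclusions, such that products and derivatives act continuously from each space to the next. The proof above applies unchanged to all such chains. The chain $(E_{2^p})_p$ is one of them, so $\mathcal A_\delta(\Omega)$ is an algebra $\mathcal A(\Omega)$ in that sense.

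We can also settle the problem posed in section 2 of \cite{ACJ}. This will not be used later.

\textbf{Proposition 1.} \textit{The locally convex inductive limit $\mathcal G_a(\Omega)$ of all the spaces $H_{n,\phi}$ is Hausdorff.}

\textit{Proof.} The assumption $O_n\ne\emptyset$ was used only for Theorem 1. So we may carry out the construction on an open ball $\omega$ with closure in $\Omega$, with any gauge for $\omega$ and with all $O_n$ empty, and obtain a Hausdorff space $X$. Every $\phi$ is bounded on $\omega$, so restriction maps each $H_{n,\phi}$ continuously into $X$. The resulting map $\mathcal G_a(\Omega)\to X$ is continuous, and it is injective by analytic continuation. $\Box$

\bigskip
\textbf{5. Embedding of distributions.} In this section we assume that each compact subset of $\Omega$ is disjoint from $O_n$ for large $n$. This covers the case $\Omega=\mathbb R^k$, $O_n=\{|x|>n\}$ of Propositions 3 and 5 of \cite{ACJ}. We use the same mollifier as there: $\rho(x)=a(1+|x|^2)^{-s}$, where $s>k/2$ is an integer and $\int\rho=1$. Write $\rho_\xi(x)=\xi^{-k}\rho(x/\xi)$. For $t\in\mathbb R^k$, the holomorphic extension of $\rho_\xi(x-t)$ is
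$$R_t(w)=a\,\zeta^{2s-k}P_t(w)^{-s},\qquad P_t(w)=\zeta^2+\sum_\nu(z_\nu-t_\nu)^2 .$$

\textbf{Proposition 2.} \textit{For every gauge $\delta$, the formula $(jT)(w)=\langle T,\,t\mapsto R_t(w)\rangle$ defines a continuous linear injection $j:\mathcal E'(\Omega)\to\mathcal A_\delta(\Omega)$ which commutes with partial derivatives.}

\textit{Proof.} Let $\mathcal B$ be a bounded subset of $\mathcal E'(\Omega)$. It is equicontinuous, so there are a compact set $K\subset\Omega$ and constants $q,C$ such that
\begin{equation}\label{equi}
|\langle T,u\rangle|\le C\max_{|\alpha|\le q}\sup_K|\partial^\alpha u|
\end{equation}
for all $T\in\mathcal B$ and all $u$ smooth near $K$. The assumption, applied to a compact neighbourhood of $K$, gives $r>0$ with $d(K,O_n)\ge r$ for large $n$. For $t\in K$ we then have
$$\mathrm{Re}\,P_t(w)=\mathrm{Re}\,\zeta^2+|x-t|^2-|y|^2\ \ge\
\begin{cases}\big(\cos\frac2n-\frac k{n^2}\big)|\zeta|^2&\text{on }S_n,\\[2pt] r^2-\frac{k+1}{n^2}&\text{on }B_n.\end{cases}$$
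Fix $n\ge k$ so large that both bounds are at least $|\zeta|^2/2$. Then $R_t(w)$ is smooth in $(t,w)$ and holomorphic in $w$ near $K\times V_n$, so $jT$ is holomorphic on $V_n$. Moreover $|R_t|\le2^sa|\zeta|^{-k}$ on $V_n$, whence $\|R_t\|_n\le2^sa$ for $t\in K$.

Since $\partial R_t/\partial t_\nu=-\partial R_t/\partial z_\nu$, it follows from (\ref{der}) and (\ref{equi}) that $j(\mathcal B)$ is bounded in $E_{n+q}$. The same identity shows that $j$ commutes with derivatives. As $\mathcal E'(\Omega)$ is bornological, $j$ is continuous. Finally $(jT)(\cdot,\xi)=T*\rho_\xi$ tends to $T$ in $\mathcal D'(\Omega)$ as $\xi\to0$, so $j$ is injective. $\Box$

\bigskip
\textbf{6. Nuclearity.} The algebras already constructed are nuclear, without any enlargement. We use two textbook facts \cite{Pie,Sch}. A product of two Hilbert--Schmidt operators is nuclear, and so is its transpose. A projective limit of a sequence of Hilbert spaces with nuclear linking maps is a nuclear Fr\'echet space.

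\textbf{Theorem 4.} \textit{For every $\Omega$ and $(O_n)$ as in section 2 and every gauge $\delta$, the algebra $\mathcal A_\delta(\Omega)$ is the inductive limit of a sequence of separable Hilbert spaces with nuclear inclusions, and is a DFN space.}

\textit{Proof.} Let $\lambda$ be Lebesgue measure on $\mathbb C^{k+1}$. Let $L_n$ be the weighted Bergman space of holomorphic functions on $V_n$ with
$$\|f\|_{L_n}^2=\int_{V_n}\theta^{2n}|f|^2\,d\lambda<\infty .$$
It is a separable Hilbert space, since $\theta$ is continuous and positive. The number $M^2=\int_{V_1}\theta^2d\lambda$ is finite, because $\theta\le e^{-|x|}$ and $y,\zeta$ are bounded. Clearly
\begin{equation}\label{EL}
\|f\|_{L_{n+1}}\le M\|f\|_n .
\end{equation}
Conversely, put $m=n+k+1$. For $f\in L_n$ and $w\in V_{n+1}$, the mean value inequality and Lemma 2 give
\begin{equation}\label{LE}
\theta(w)^{2m}|f(w)|^2\le\frac{\theta(w)^{2m}}{\lambda(D(w))}\int_{D(w)}|f|^2d\lambda\le C^2\|f\|_{L_n}^2 .
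\end{equation}
Here $C$ is independent of $f$ and $w$, since $\lambda(D(w))$ is a constant multiple of $\theta(w)^{2k+2}$. By (\ref{EL}) and (\ref{LE}) we have continuous inclusions $E_n\subset L_{n+1}$ and $L_n\subset E_m$. So $\mathcal A_\delta(\Omega)$ is the inductive limit of the $L_n$, and by section 4 its strong dual is the projective limit of the $L_n'$.

Let $(e_l)$ be an orthonormal basis of $L_n$. By (\ref{LE}), the functional $f\mapsto\theta(w)^mf(w)$ has norm at most $C$ on $L_n$. Bessel's inequality gives
$$\sum_l\theta(w)^{2m}|e_l(w)|^2\le C^2\qquad(w\in V_{n+1}).$$
Multiplying by $\theta(w)^2$ and integrating over $V_{m+1}$, we get
$$\sum_l\|e_l\|_{L_{m+1}}^2\le C^2M^2 .$$
Thus $L_n\to L_{n+k+2}$ is Hilbert--Schmidt for every $n$. Hence $L_n\to L_{n+2k+4}$ and its transpose are nuclear, and the strong dual of $\mathcal A_\delta(\Omega)$ is a nuclear Fr\'echet space. Being reflexive, $\mathcal A_\delta(\Omega)$ is the strong dual of that space. $\Box$

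Together with Proposition 2, this places $\mathcal E'(\mathbb R^k)$ continuously in a DFN differential subalgebra of $\mathcal G(\mathbb R^k)$, which is Proposition 5 of \cite{ACJ}.

\bigskip
\textbf{7. Conclusion.} The compactness theorem of \cite{ACJ}, and the existence of DFS and DFN algebras containing the distributions with compact support, all come from the one scale of norms $\sup_{V_n}\theta^n|f|$. A product doubles the index, a derivative or a compact inclusion raises it by one, and a Hilbert--Schmidt inclusion between the associated Bergman spaces raises it by $k+2$. The nuclearity of $\mathcal E'$ plays no part. By Lemma 1, every space $H_{n,\phi}$ lies continuously in a DFN differential subalgebra of $\mathcal G(\Omega)$, whatever the domain $\Omega$ and the sets $O_n$.

\end{document}
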